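\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmkurz}{Kurzweil's Theorem (1955)}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[The weighted Kurzweil theorem]{Badly approximable vectors and a short proof of the weighted Kurzweil theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $i,j\geq 0$ with $i+j=1$. Harrap, extending a theorem of Kurzweil, showed that an irrational vector $(x_1,x_2)$ is $(i,j)$-badly approximable precisely when, for every positive non-increasing function $\psi$ with divergent sum, the inequality
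\[
\max\left\{\norm{qx_1-\gamma_1}^{1/i},\norm{qx_2-\gamma_2}^{1/j}\right\}\leq\psi(|q|)
\]
has infinitely many integer solutions $q$ for almost every $(\gamma_1,\gamma_2)$. We give a short, self-contained proof that covers all weights and all dimensions. The harder implication is reduced to one telescoping inequality, which comes from placing disjoint translates of one set inside another.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background -- homogeneous approximation}

Dirichlet's theorem supplies, for each real $x$, infinitely many $q\in\N$ with $\norm{qx}\leq 1/q$. Here $\norm{y}$ is the distance from $y$ to $\Z$. In the plane, the error may be shared between the coordinates according to weights
\begin{equation}\label{eqn:weights}
i,j\geq 0,\qquad i+j=1,
\end{equation}
and the quantity $\max\{\norm{qx_1}^{1/i},\norm{qx_2}^{1/j}\}$ is then at most $1/q$ infinitely often. A term $\norm{y}^{1/0}$ is always read as $0$. We are concerned with the vectors for which this bound is sharp up to a constant. As in \cite{Har}, a vector is called \emph{irrational} if $1$ and its coordinates are linearly independent over $\mathbb{Q}$.

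\begin{defin}
The set $\Bad(i,j)$ of \emph{$(i,j)$-badly approximable} vectors consists of the irrational $\bx=(x_1,x_2)$ such that, for some $c>0$,
\[
\max\left\{\norm{qx_1}^{1/i},\norm{qx_2}^{1/j}\right\}>\frac{c}{q}\qquad\text{for all }q\in\N.
\]
\end{defin}

Vectors will be regarded as points of the torus $\T^n=\mathbb{R}^n/\Z^n$, whose Lebesgue measure is written $\mu$.

\subsection{Background -- `twisted' approximation}\label{sec:twisted}

In the twisted problem $\bx$ is fixed, and one asks how well its multiples approximate a typical point of the torus. Let $\mathcal{D}$ be the class of non-increasing functions $\psi:\N\to(0,\infty)$ with $\sum_{r=1}^\infty\psi(r)=\infty$.

\begin{defin}
Given $\psi\in\mathcal{D}$, write $\W^{\bx}_{(i,j)}(\psi)$ for the set of $\bg\in\T^2$ satisfying
\[
\max\left\{\norm{qx_1-\gamma_1}^{1/i},\norm{qx_2-\gamma_2}^{1/j}\right\}\leq\psi(|q|)
\]
for infinitely many $q\in\Z\setminus\{0\}$. Write $\V_{(i,j)}(\psi)$ for the set of irrational $\bx$ with $\mu(\W^{\bx}_{(i,j)}(\psi))=1$.
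\end{defin}

For equal weights, Kurzweil \cite{Kur} identified the vectors that give full measure for every $\psi\in\mathcal{D}$. The planar case of his result reads as follows.

\begin{thmkurz}
\[
\bigcap_{\psi\in\mathcal{D}}\V_{(\frac12,\frac12)}(\psi)=\Bad(\tfrac12,\tfrac12).
\]
\end{thmkurz}

Harrap \cite{Har} extended this to arbitrary weights. In both theorems the main difficulty is to show that $\W^{\bx}_{(i,j)}(\psi)$ has positive measure when $\bx$ is badly approximable.

The traditional method splits the integers into geometrically growing blocks. One counts the rectangles of a block that meet rectangles from earlier blocks, and adds up the measure of the remaining ones by Cauchy condensation. This is the route taken by Harrap, and by Boshernitzan \& Chaika \cite{BC}, who trace their key lemma to Kurzweil. It is also the route of Fayad \cite{Fay}, whose proof for equal weights is the shortest earlier one known to us.

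More recent work treats systems of linear forms, with heavier tools. Kim \cite{Kim} and, in the weighted setting, Hussain \& Ward \cite{HW} use the theory of ubiquitous systems. Kim \& Neckrasov \cite{KN} use lattice point counts and quasi-independence on average to obtain a zero--one law for every matrix, under a regularity hypothesis on $\psi$. In dimension one an exact criterion is due to Fuchs \& Kim \cite{FK}.

\section{The main result}

\subsection{Statement of the result}

Our purpose is to give a simpler proof of the main theorem of \cite{Har}.

\begin{thm}[Harrap]\label{thm:plane}
For all $i,j$ satisfying \eqref{eqn:weights},
\[
\bigcap_{\psi\in\mathcal{D}}\V_{(i,j)}(\psi)=\Bad(i,j).
\]
\end{thm}

The simplification lies in the positive measure step. We compare a single rectangle with the union of \emph{all later} rectangles. If $\bx$ is badly approximable, their intersection has many disjoint translates, and monotonicity keeps these translates inside that same union. So if the union is small, it covers only a small proportion of the rectangle. This gives the telescoping inequality \eqref{eqn:key}, which replaces the blocks, the counting and the condensation described in \S\ref{sec:twisted}. No second moment estimate, covering lemma or transference theorem takes their place. The only results we quote are the convergence Borel--Cantelli lemma and the uniqueness of Fourier coefficients.

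We have not seen \eqref{eqn:key} in the literature, but its ingredients are classical. Sorting points by their last visit is the usual way to prove the recurrence criterion for Markov chains, and bounding a measure by disjoint translates is the idea behind Poincar\'e recurrence. The other steps are known. The passage from positive to full measure by ergodicity is taken from \cite[\S1]{Fay}. The argument of \S\ref{sec:part1} is a streamlined form of the covering argument in \cite{Fay} and \cite{Har}, with a step function of the kind used in \cite[Theorem 2]{BC}.

\subsection{Higher dimensions}\label{sec:higher}

The proof is no longer in $n$ dimensions than in two. Fix weights $\bi=(i_1,\dots,i_n)$ with $i_l\geq0$ and $i_1+\dots+i_n=1$. For $t>0$ consider the rectangle
\[
B(t):=\left\{\by\in\T^n:\ \norm{y_l}\leq t^{i_l}\text{ for }1\leq l\leq n\right\}.
\]
It grows with $t$, and it places no restriction on a coordinate of weight zero. Let $\Bad(\bi)$ be the set of irrational $\bx\in\T^n$ for which there is a constant $c>0$ with
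\begin{equation}\label{eqn:bad}
q\bx\notin B(c/q)\qquad\text{for all }q\in\N.
\end{equation}
Let $\W^{\bx}_{\bi}(\psi)$ be the set of points that lie in $q\bx+B(\psi(|q|))$ for infinitely many $q\in\Z\setminus\{0\}$, and let $\V_{\bi}(\psi)$ be the set of irrational $\bx$ with $\mu(\W^{\bx}_{\bi}(\psi))=1$. For $n=2$ these are the sets defined earlier. Theorem~\ref{thm:plane} is therefore a special case of the following result, which is stated in \cite[\S2.2]{Har}.

\begin{thm}\label{thm:main}
For every $n\geq1$ and all weights $\bi$,
\[
\bigcap_{\psi\in\mathcal{D}}\V_{\bi}(\psi)=\Bad(\bi).
\]
\end{thm}

The Appendix shows that the equality persists if the word `irrational' is removed from the definitions of both sides.

\section{Proof of Theorem~\ref{thm:main}}

We need two facts about rectangles. Since $\mu(B(t))=\prod_l\min\{1,2t^{i_l}\}$,
\begin{equation}\label{eqn:volume}
\min\{1,t\}\leq\mu(B(t))\leq 2^nt.
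\end{equation}
Next, fix $K>1$ such that $K^{i_l}\geq2$ for every non-zero weight $i_l$. The triangle inequality gives
\begin{equation}\label{eqn:sum}
B(t)\pm B(t)\subseteq B(Kt).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} (Part 1)}\label{sec:part1}

The first proposition gives the inclusion of the left-hand side in $\Bad(\bi)$.

\begin{prop}\label{prop:one}
If $\bx\in\T^n$ satisfies \eqref{eqn:bad} for no $c>0$, then $\mu(\W^{\bx}_{\bi}(\psi))=0$ for some $\psi\in\mathcal{D}$.
\end{prop}

\begin{proof}
For each $k\in\N$, the failure of \eqref{eqn:bad} with $c=(2K)^{-k}$ provides $q_k\in\N$ such that
\[
q_k\bx\in B(K^{-k}/N_k),\qquad\text{where } N_k:=2^kq_k.
\]
Applying \eqref{eqn:sum} $k$ times, we get $mq_k\bx\in B(1/N_k)$ for all integers $|m|\leq2^k$. Every integer $q$ with $|q|\leq N_k$ has the form $mq_k+s$ with $|m|\leq 2^k$ and $0\leq s<q_k$. Hence, by \eqref{eqn:sum} again,
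\[
E_k:=\bigcup_{|q|\leq N_k}\bigl(q\bx+B(1/N_k)\bigr)\ \subseteq\ \bigcup_{0\leq s<q_k}\bigl(s\bx+B(K/N_k)\bigr).
\]
By \eqref{eqn:volume}, $\mu(E_k)\leq 2^nKq_k/N_k=2^{n-k}K$. The Borel--Cantelli lemma shows that $\limsup_k E_k$ is null.

As $N_k\to\infty$, we may define a positive non-increasing function by
\[
\psi(r):=\max\{1/N_k:\ N_k\geq r\}.
\]
Its sum over $N_k/2<r\leq N_k$ is at least $1/2$ for every $k$, so $\psi\in\mathcal{D}$. Each rectangle $q\bx+B(\psi(|q|))$ lies in some $E_k$ with $N_k\geq|q|$. Therefore $\W^{\bx}_{\bi}(\psi)\subseteq\limsup_kE_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (Part 2)}\label{sec:part2}

The second proposition gives the reverse inclusion.

\begin{prop}\label{prop:two}
If $\bx\in\Bad(\bi)$ and $\psi\in\mathcal{D}$, then $\mu(\W^{\bx}_{\bi}(\psi))=1$.
\end{prop}

\begin{proof}
Replacing $\psi$ by $\min\{1,\psi\}$, we may assume that $\psi\leq1$. Take $c$ as in \eqref{eqn:bad} and put $\kappa:=c/K$. For $q\in\N$ let
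\[
R_q:=q\bx+B(\psi(q)),\qquad U_q:=\bigcup_{r\geq q}R_r.
\]
The sets $U_q$ decrease to a set $U\subseteq\W^{\bx}_{\bi}(\psi)$. Because $\psi$ is non-increasing,
\begin{equation}\label{eqn:shift}
R_{q+1}-\bx\subseteq R_q,\qquad\text{and so}\qquad U_{q+1}-\bx\subseteq U_q.
\end{equation}

Fix $q$ and let $h:=\lceil\kappa/\psi(q)\rceil$. For an integer $0<s<h$ we have $K\psi(q)<c/s$, so $s\bx\notin B(K\psi(q))$ by \eqref{eqn:bad}. It follows from \eqref{eqn:sum} that
\begin{equation}\label{eqn:disjoint}
R_q\cap(R_q+s\bx)=\emptyset\qquad(0<s<h).
\end{equation}
Consider the overlap $D:=R_q\cap U_{q+1}$. Since $R_{q+s}\subseteq R_q+s\bx$, it misses $R_{q+s}$ for $0<s<h$, and thus $D\subseteq U_{q+h}$. By \eqref{eqn:shift}, the $h$ translates
\[
D,\quad D-\bx,\quad\dots,\quad D-(h-1)\bx
\]
therefore all lie in $U_{q+1}$. They are pairwise disjoint by \eqref{eqn:disjoint}, because $D\subseteq R_q$. Hence
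\[
\mu(D)\leq\frac{\mu(U_{q+1})}{h}\leq\psi(q)\,\frac{\mu(U_{q+1})}{\kappa}.
\]
As $\mu(R_q)\geq\psi(q)$ by \eqref{eqn:volume}, we obtain
\begin{equation}\label{eqn:key}
\mu(U_q)-\mu(U_{q+1})=\mu(R_q)-\mu(D)\geq\psi(q)\left(1-\frac{\mu(U_{q+1})}{\kappa}\right).
\end{equation}
The sum over $q$ of the left-hand side is at most $1$, whereas $\sum\psi(q)=\infty$. So the limit $1-\mu(U)/\kappa$ of the bracket cannot be positive; that is,
\begin{equation}\label{eqn:positive}
\mu(U)\geq\kappa>0.
\end{equation}

Finally, \eqref{eqn:shift} gives $U-\bx\subseteq U$, and these two sets have equal measure. The indicator function $f$ of $U$ thus satisfies $f(\by+\bx)=f(\by)$ almost everywhere, whence
\[
\bigl(e^{2\pi\sqrt{-1}\,\bp\cdot\bx}-1\bigr)\widehat f(\bp)=0\qquad\text{for all }\bp\in\Z^n.
\]
Since $\bx$ is irrational, $\widehat f(\bp)=0$ for $\bp\neq\mathbf{0}$. So $f$ is constant almost everywhere, and \eqref{eqn:positive} forces $\mu(U)=1$.
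\end{proof}

Theorems \ref{thm:main} and \ref{thm:plane} are now proved.

\begin{xrem}
The shape of the rectangles plays no part once \eqref{eqn:disjoint} is known. Let $T$ be an invertible measure-preserving map of a probability space $(X,\mu)$, and let $B_1\supseteq B_2\supseteq\cdots$ be measurable sets with $\sum\mu(B_q)=\infty$. Suppose that for some $\kappa>0$ we have $B_q\cap T^sB_q=\emptyset$ whenever $0<s<\kappa/\mu(B_q)$. With $R_q=T^qB_q$ and $\psi(q)=\mu(B_q)$, the same lines show that $\mu(\limsup_q T^qB_q)\geq\kappa$.
\end{xrem}

\section{Appendix}

The restriction to irrational vectors is only a convention, as is remarked for positive weights in \cite{Har}. This too follows from the argument above.

\begin{prop}
An arbitrary $\bx\in\T^n$ satisfies \eqref{eqn:bad} for some $c>0$ if and only if $\mu(\W^{\bx}_{\bi}(\psi))=1$ for every $\psi\in\mathcal{D}$.
\end{prop}

\begin{proof}
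Deleting the coordinates of weight zero affects neither condition, so assume that all weights are positive. By Propositions \ref{prop:one} and \ref{prop:two}, it is enough to show that \eqref{eqn:bad} implies that $\bx$ is irrational.

Suppose instead that $\bp\cdot\bx\in\Z$ for some non-zero $\bp\in\Z^n$. All multiples of $\bx$ then lie in the closed null set $H:=\{\by\in\T^n:\bp\cdot\by\in\Z\}$. Take $\psi(q)=1/q$ in \S\ref{sec:part2}. The rectangles $R_q$ have centres in $H$ and diameters tending to zero, so $U\subseteq H$. This contradicts \eqref{eqn:positive}, which was derived from \eqref{eqn:bad} without using irrationality.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BC}
M. Boshernitzan and J. Chaika, \emph{Borel--Cantelli sequences}, J. Anal. Math. 117 (2012), 321--345. Numbering as in arXiv:0910.5412.

\bibitem{Fay}
B. Fayad, \emph{Mixing in the absence of the shrinking target property}, Bull. London Math. Soc. 38 (2006), 829--838. Numbering as in the preprint \emph{Two remarks on the shrinking target property}, arXiv:math/0501205.

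\bibitem{FK}
M. Fuchs and D. H. Kim, \emph{On Kurzweil's 0-1 law in inhomogeneous Diophantine approximation}, Acta Arith. 173 (2016), 41--57.

\bibitem{Har}
S. Harrap, \emph{Twisted inhomogeneous Diophantine approximation and badly approximable sets}, Acta Arith. 151 (2012), 55--82; arXiv:1003.2362.

\bibitem{HW}
M. Hussain and B. Ward, \emph{Weighted twisted inhomogeneous Diophantine approximation}, Nonlinearity 37 (2024), no. 12; arXiv:2307.13210.

\bibitem{Kim}
T. Kim, \emph{On a Kurzweil type theorem via ubiquity}, Acta Arith. 213 (2024), 181--191.

\bibitem{KN}
T. Kim and V. Neckrasov, \emph{Twisted Diophantine approximation I: Asymptotic theory}, preprint (2026), arXiv:2609.36411.

\bibitem{Kur}
J. Kurzweil, \emph{On the metric theory of inhomogeneous Diophantine approximations}, Studia Math. 15 (1955), 84--112.

\end{thebibliography}

\end{document}
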